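\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\M{\mathcal{M}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\cop{\Delta}
\def\bra{\langle}
\def\ket{\rangle}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}\,}
\def\spn{\mathrm{span}}
\def\rk{\mathrm{rank}\,}

\begin{document}
\title[Hopf subalgebras of infinite depth]{Hopf subalgebras of infinite depth and the index at which they first occur}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16T05, 16D20, 16G60, 17B50, 19A22}
\keywords{subalgebra depth, algebraic module, Drinfeld double, Jones--Wenzl projector, finite representation type}

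\begin{abstract}
Boltje, Danz and K\"ulshammer asked whether a Hopf subalgebra $R$ of a finite-dimensional Hopf algebra $H$ always has finite depth. We show that the answer is negative over every field, and we find the least index of a counterexample. Over any field, the depth is finite if the index is at most $3$, and there is a pair of index $4$ and infinite depth. Every index $n\geq 4$ occurs for a counterexample over some field, and every even one over $\C$. Over an algebraically closed field of characteristic $p$, a cocommutative counterexample of index $n$ exists precisely when the $p$-part of $n$ is at least $4$. Over such a field, a cocommutative $R$ has finite depth in every $H$ if and only if it has finite representation type.
\end{abstract}
\maketitle

\section{Introduction}

A subalgebra $R$ of a finite-dimensional algebra $H$ has finite depth if only finitely many indecomposable bimodules occur as direct summands of the powers $H\otimes_R\cdots\otimes_R H$. Boltje, Danz and K\"ulshammer proved that the algebra of a subgroup has finite depth in the algebra of a finite group, and asked whether the same holds for every Hopf subalgebra of a finite-dimensional Hopf algebra \cite[p.\ 259]{BDK}. Kadison \cite[Theorem 5.1]{K} expressed the depth in terms of the generalized permutation module $V=H/R^+H$: it is finite exactly when the tensor powers of $V$ have finitely many indecomposable summands, that is, when $V$ is \emph{algebraic}. He deduced a positive answer in several cases, among them the case where $R$ or $H$ has finite representation type. The module $V$ was studied further in \cite{HKY,HKS,HKL,K2}. In \cite{K2} the depth is shown to be finite when there are only finitely many relatively $R$-projective indecomposable $H$-modules, and the general question is recorded as the main open problem of the subject. We know of no earlier counterexample.

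In this paper we answer the question, and determine for which values of the index $n=\dim H/\dim R$ it has a positive answer. Theorem~\ref{th-main} states the following.
\begin{itemize}
\item Over every field, a Hopf subalgebra of index $n\leq 3$ has finite depth.
\item Over every field, there is a Hopf subalgebra of index $4$ and infinite depth.
\item For each $n\geq 4$ there is a Hopf subalgebra of index $n$ and infinite depth over some field; over $\C$ if $n$ is even.
\end{itemize}
Section~3 gives two tests for a graded module to be non-algebraic. Section~4 applies them to the Jacobson--Witt algebras and to Drinfeld doubles of certain pointed Hopf algebras. It also gives, over every field, a Hopf algebra of dimension $32$ that has infinite depth in its own double. Section~5 treats index at most three. In Section~6 we work with cocommutative Hopf algebras over an algebraically closed field of characteristic $p$. There we find all indices of counterexamples, and we prove the converse of Kadison's criterion of finite representation type.

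Non-algebraic modules are familiar for finite groups; see Craven \cite{C}. What is needed here is to find them inside $V$, which for a pair of groups is impossible. Our tests borrow two known ideas: that of following a summand of nonzero dimension through tensor powers (Benson and Carlson \cite{BC}), and the semicontinuity of Jordan type (Carlson, Friedlander and Pevtsova \cite{CFP}). The argument for index three is in the spirit of Alperin's proof that the simple modules of $SL_2(2^n)$ are algebraic \cite{A}.

\subsection{An analogy with subfactors}
A subfactor of Jones index less than $4$ has finite depth, while infinite depth occurs at index $4$ \cite{GHJ}. Our threshold is the same, and a Jones--Wenzl projector is again what makes the depth finite below it. The analogy plays no part in the proofs. Semisimple Hopf algebras have finite depth at every index, so the infinite depth found here is a nonsemisimple phenomenon.

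\section{Preliminaries on depth and algebraic modules}

Hopf algebras and modules are finite-dimensional over a field $k$ unless stated otherwise. We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$. A module or comodule $W$ over a Hopf algebra is \emph{algebraic} if the $W^{\otimes n}$, $n\geq1$, have only finitely many indecomposable summands altogether, up to isomorphism.

Summands of an algebraic module are algebraic, as are its restrictions along Hopf algebra maps. If $W$ is algebraic, so is $k\oplus W$. A direct sum of one-dimensional modules is algebraic, because the characters form a finite group. Extension of the ground field does not affect whether $W$ is algebraic. Indeed, $W$ is algebraic if and only if, for some $n$, the identity of $W^{\otimes(n+1)}$ lies in the span of the maps that factor through $W\oplus\cdots\oplus W^{\otimes n}$, and this is a linear condition. We also use that the tensor product of a projective module with any module is projective, and that projective and injective modules coincide.

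Let $R\subseteq H$ be a Hopf subalgebra, $R^+=R\cap\ker\eps$, and let $V=H/R^+H\cong k\otimes_RH$. The dimension of this right $H$-module is the index $\dim H/\dim R$. By \cite[Theorem 5.1]{K}, the minimum even depth and h-depth of the pair are $2d(V,\M_R)+2$ and $2d(V,\M_H)+1$. Here $d(V,-)$ is the depth of a module, which is finite exactly when the module is algebraic \cite[Lemma 4.4]{K}.

The dual $V^*\subseteq H^*$ is a left $H$-module algebra, with $(hf)(v)=f(vh)$. Duality preserves indecomposability and tensor products, so Kadison's theorem gives
\begin{equation}\label{eq:crit}
\begin{split}
d(R,H)<\infty\ &\Longleftrightarrow\ V^*\text{ is algebraic over }H\\
&\Longleftrightarrow\ V^*\text{ is algebraic over }R.
\end{split}
\end{equation}
In particular, the depth is infinite as soon as the restriction of $V^*$ to some Hopf subalgebra of $H$ has a non-algebraic summand. Modules are left modules in Sections 3--5, apart from $V$ itself.

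\begin{lemma}\label{lem-recog}
Let $L$ be a left $H$-module of dimension $\dim H/\dim R$. Suppose that there is an $R$-linear map $\alpha:L\to k$ whose kernel contains no nonzero $H$-submodule. Then $L\cong V^*$.
\end{lemma}
\begin{proof}
For $u\in L$ the functional $h\mapsto\alpha(hu)$ vanishes on $R^+H$. This defines an $H$-linear map $L\to V^*$. Its kernel is a submodule contained in $\ker\alpha$, and the dimensions agree.
\end{proof}

\begin{lemma}\label{lem-mult}
If $R\subseteq H$ has index $n$ and infinite depth, and $C_m$ is the cyclic group of order $m$, then $R\subseteq H\otimes kC_m$ has index $mn$ and infinite depth.
\end{lemma}
\begin{proof}
Over $R$, the new generalized permutation module is a direct sum of $m$ copies of $V$.
\end{proof}

\section{Tensor powers of graded modules}

Let $B$ be a $\Z$-graded Hopf algebra. The \emph{width} of a nonzero graded module is the difference between its highest and lowest degrees.

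\begin{lemma}\label{lem-width}
Let $M$ be a graded $B$-module. If the graded-indecomposable summands of the $M^{\otimes n}$ have unbounded width, then $M$ is not algebraic as an ungraded module.
\end{lemma}
\begin{proof}
Let $B$ lie in degrees between $-c$ and $c$, and let $N$ be graded-indecomposable. Two consecutive degrees occurring in $N$ differ by at most $c$, since otherwise the parts above and below the gap would both be submodules. So the width of $N$ is at most $c\dim N$. By Gordon and Green \cite[Theorem 3.2]{GG}, a graded-indecomposable module over a finite-dimensional graded algebra is indecomposable. Hence the $M^{\otimes n}$ have indecomposable summands of unbounded dimension.
\end{proof}

For a graded space $N$, put $h_N(t)=\sum_i(\dim N_i)t^i$.

\begin{prop}\label{prop-hilbert}
Let $B_1,B_2$ be graded Hopf subalgebras of $B$. Suppose that $\tau\in\C^\times$ is a zero of $h_P$ for every graded module $P$ that is projective over $B_1$ or over $B_2$. Let $M$ be a graded $B$-module with $h_M(\tau)\neq0$, and suppose that
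$$M|_{B_i}=N_i\oplus P_i\qquad(i=1,2)$$
as graded modules, with $P_i$ projective. If $N_1$ lies in degrees $\geq c_1$ and $N_2$ in degrees $\leq c_2$, where $c_2<c_1$, then $M$ is not algebraic.
\end{prop}
\begin{proof}
Since $h_{M^{\otimes n}}(\tau)=h_M(\tau)^n\neq0$, some graded-indecomposable summand $N$ of $M^{\otimes n}$ has $h_N(\tau)\neq0$. Thus $N$ is projective over neither $B_i$. Over $B_i$ we have a graded decomposition $M^{\otimes n}=N_i^{\otimes n}\oplus P$ with $P$ projective. If $N$ and $N_i^{\otimes n}$ had no degree in common, then $N$ would be contained in $P$, and so would be a summand of $P$. Therefore $N$ is nonzero in some degree $\geq nc_1$ and in some degree $\leq nc_2$. Apply Lemma~\ref{lem-width}.
\end{proof}

For the rest of this section $k$ has characteristic $p>0$. Let $E=k[X,Y]/(X^p,Y^p)$, with $X$ and $Y$ primitive and homogeneous of nonzero degrees. A graded module over $k[X]/(X^p)$ is a direct sum of \emph{$X$-blocks}, each with a homogeneous basis $m,Xm,\dots,X^{j-1}m$. Call a block \emph{short} if $j<p$. Its \emph{centre} is the mean of its degrees. The same terms apply to $Y$.

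\begin{lemma}\label{lem-centre}
The tensor product of two blocks with centres $c,c'$ has a short block if and only if both are short. All its short blocks have centre $c+c'$.
\end{lemma}
\begin{proof}
A block that is not short is free, and so is its tensor product with any module. The product of two short blocks has dimension prime to $p$, so it has a short block. For the last statement, allow half-integral degrees and shift both centres to $0$. Let $J_j$ be the block of length $j$ and centre $0$. The Clebsch--Gordan rule $J_2\otimes J_j\cong J_{j-1}\oplus J_{j+1}$ holds for $1\leq j<p$. So the class of direct sums of free blocks and $J_j$'s is closed under tensoring with $J_2$, and it is closed under summands. The same rule gives $J_i\mid J_2^{\otimes(i-1)}$. Hence $J_i\otimes J_j$ belongs to the class.
\end{proof}

\begin{prop}\label{prop-jordan}
Let $M$ be a graded $E$-module such that $X$ and $X+sY$ have the same Jordan type on $M\otimes k(s)$, where $s$ is an indeterminate. Suppose that $M$ has a short $X$-block with centre $c$, and that all its short $Y$-blocks have centre at most $c'<c$. Then $M$ is not algebraic.
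\end{prop}
\begin{proof}
For an $E$-module $N$, let $r(N)$ be the rank of $(X+sY)^{p-1}$ on $N\otimes k(s)$. Specializing $s$ or $s^{-1}$ to $0$ shows that both $X^{p-1}$ and $Y^{p-1}$ have rank at most $r(N)$ on $N$. The elements $X$ and $X+sY$ are primitive and act by similar matrices on $M\otimes k(s)$, so they also do so on its tensor powers. Therefore $\rk X^{p-1}=r(N)$ for $N=M^{\otimes n}$. Both sides are additive and one bounds the other, so equality holds for every summand $N$ of $M^{\otimes n}$.

By Lemma~\ref{lem-centre} and the graded Krull--Schmidt theorem, some graded-indecomposable summand $N$ of $M^{\otimes n}$ has a short $X$-block with centre $nc$. On $N$,
$$\rk Y^{p-1}\leq r(N)=\rk X^{p-1}<(\dim N)/p.$$
So $N$ has a short $Y$-block, whose centre is at most $nc'$ by Lemma~\ref{lem-centre}. Thus $N$ has width at least $n(c-c')$, and Lemma~\ref{lem-width} applies.
\end{proof}

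\begin{example}\label{ex-three}
Let $M_3$ have basis $m_1,m_2,w$, with $Xm_1=w=Ym_2$ and all other actions zero. Give $X,Y,m_1,m_2,w$ the degrees $1,-1,-1,1,0$. Both $X$ and $X+sY$ have square zero and rank one. The short $X$-block $\{m_2\}$ has centre $1$, and the $Y$-blocks have centres $1/2$ and $-1$. So $M_3$ is not algebraic, for any $p$.
\end{example}

\begin{example}\label{ex-four}
Let $p>2$, and let $M_4$ have basis $m_1,m_2,w_1,w_2$, with $Xm_1=w_1$, $Xm_2=w_2$, $Ym_1=w_2$ and all other actions zero. Give $X,Y$ the degrees $1,2$, and give $m_1,m_2,w_1,w_2$ the degrees $0,1,1,2$. Both $X$ and $X+sY$ have square zero and rank two. The short $X$-block $\{m_2,w_2\}$ has centre $3/2$, and every $Y$-block has centre $1$. So $M_4$ is not algebraic.
\end{example}

\section{Generalized permutation modules that are not algebraic}

\subsection{Smash products and Jacobson--Witt algebras}
In this subsection $k$ has characteristic $p>0$, and $u(\mathfrak g)$ denotes a restricted enveloping algebra. For a vector space $M$, let $u(M)$ be the symmetric algebra of $M$ modulo the elements $m^p$, $m\in M$. It is a Hopf algebra in which $M$ is primitive.

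\begin{prop}\label{prop-smash}
Let $R$ be a cocommutative Hopf algebra with a non-algebraic module $M$. Then $R$ has infinite depth in the cocommutative Hopf algebra $H=u(M)\#R$.
\end{prop}
\begin{proof}
By cocommutativity $R$ acts on the symmetric algebra of $M$, with $r\cdot m^p=(r_{(1)}m)\cdots(r_{(p)}m)$. Expand the symmetric tensor $r_{(1)}\otimes\cdots\otimes r_{(p)}$ in a basis of $R$. Each cyclic orbit of nonconstant $p$-tuples contributes $p$ equal terms, so $r\cdot m^p$ is a linear combination of $p$-th powers of elements of $M$. Thus $u(M)$ is an $R$-module algebra and coalgebra, and the smash product, with the tensor product coalgebra structure, is a Hopf algebra.

Over a cocommutative Hopf algebra the antipode identifies right and left modules, compatibly with tensor products. It identifies $V$ with $H\otimes_Rk$, which is $u(M)$ as an $R$-module. The degree one component $M$ is a summand of $u(M)$.
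\end{proof}

Taking $R=E$ and $M=M_3$ already gives a counterexample, with $\dim H=p^5$. To lower the index we use nonlinear vector fields. Let
$$\mathcal O=k[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p),$$
with maximal ideal $\mathfrak m$. Let $\mathfrak w=\bigoplus_i\mathcal O\partial_i$ be the restricted Lie algebra of derivations of $\mathcal O$. The derivations preserving $\mathfrak m$ form the restricted subalgebra $\mathfrak w_0=\bigoplus_i\mathfrak m\partial_i$ of codimension $m$.

\begin{theorem}\label{th-witt}
If $p^m\geq4$, then the Hopf subalgebra $u(\mathfrak w_0)\subseteq u(\mathfrak w)$, of index $p^m$, has infinite depth.
\end{theorem}
\begin{proof}
Evaluation at $0$ is a $u(\mathfrak w_0)$-linear map $\mathcal O\to k$. Repeated partial differentiation takes any nonzero element of $\mathcal O$ to a nonzero constant. So $V^*\cong\mathcal O$ by Lemma~\ref{lem-recog}.

If $m\geq2$, put $w=(t_1\cdots t_m)^{p-1}$, $X=w\partial_1$ and $Y=w\partial_2$. Then $Xt_1=w=Yt_2$, and $X$ and $Y$ kill all the other monomials.

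If $m=1$, then $p\geq5$. Put $t=t_1$, $X=t^{p-2}\partial_1$ and $Y=t^{p-1}\partial_1$. Then $Xt=t^{p-2}$, $Xt^2=2t^{p-1}$ and $Yt=t^{p-1}$, and $X$ and $Y$ kill all the other monomials.

In both cases $X^2=XY=YX=Y^2=0$ on $\mathcal O$. So $X$ and $Y$ generate a Hopf subalgebra of $u(\mathfrak w)$ isomorphic to $E$. Over it, $\mathcal O$ is the direct sum of a trivial module and a copy of $M_3$ or $M_4$, respectively. The theorem follows from \eqref{eq:crit} and Examples \ref{ex-three} and \ref{ex-four}.
\end{proof}

\subsection{Hopf subalgebras of Drinfeld doubles}
Let $B$ be a Hopf algebra over any field, with adjoint action $\ad h(u)=h_{(1)}uS(h_{(2)})$. Its Drinfeld double $D(B)$ is $B^{*\mathrm{cop}}\otimes B$ as a coalgebra. Both factors are Hopf subalgebras, and
\begin{equation}\label{eq:double}
hf=f\bigl(S^{-1}(h_{(3)})\,?\,h_{(1)}\bigr)\,h_{(2)}\qquad(h\in B,\ f\in B^*),
\end{equation}
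where $?$ marks the argument \cite[IX.4]{Ka}. The formulas
$$h\cdot u=\ad h(u),\qquad f\cdot u=f(S^{-1}u_{(1)})\,u_{(2)}$$
make $B$ a $D(B)$-module. This is the usual Yetter--Drinfeld structure on $B$, and it is checked directly from \eqref{eq:double}.

\begin{lemma}\label{lem-double}
Let $\phi:B\to T$ be a surjective Hopf algebra map. Let $K\subseteq B$ be an $\mathrm{ad}$-stable subspace of dimension $\dim B/\dim T$, such that $\cop(K)\subseteq B\otimes K$ and $\phi(u)=\eps(u)1$ for $u\in K$. Then $R=\phi^*(T^*)B$ is a Hopf subalgebra of $H=D(B)$ of index $\dim K$. For this pair, the restriction of $V^*$ to $B$ is $K$ with the adjoint action.
\end{lemma}
\begin{proof}
If $f$ factors through $\phi$, so do the functionals on the right of \eqref{eq:double}. Hence $R$ is a Hopf subalgebra, of dimension $\dim T\dim B$. The subspace $K$ is a $D(B)$-submodule of $B$. For $u\in K$ we have
$$\eps(h\cdot u)=\eps(h)\eps(u),\qquad \eps(f\cdot u)=f(S^{-1}u).$$
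When $f$ factors through $\phi$, the last expression is $f(1)\eps(u)$. So $\eps|_K$ is $R$-linear. Letting $f$ range over $B^*$ shows that its kernel contains no nonzero submodule. Apply Lemma~\ref{lem-recog}.
\end{proof}

Now let $\mathrm{char}\,k\neq2$, and let $q\in k$ be a primitive $\ell$-th root of unity, $\ell\geq2$. Let $G=\bra a\ket\times\bra b\ket\cong C_2\times C_\ell$. Consider the infinite-dimensional Hopf algebra generated by the group $G$ and elements $x,y$, with
\begin{gather*}
ax=-xa,\qquad bx=q^{-1}xb,\qquad ay=ya,\qquad by=qyb,\\
\cop x=x\otimes1+a\otimes x,\qquad\cop y=y\otimes1+b\otimes y.
\end{gather*}
Put $z=xy-yx$, and let $B(q)$ be the quotient by the relations
$$x^2=0,\qquad y^\ell=0,\qquad zy=qyz,\qquad z^2=0.$$
These are familiar relations for a rank two Nichols algebra of super type $A$ (compare \cite{He}). We verify what we need directly. Write $(i)_q=1+q+\dots+q^{i-1}$.

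\begin{lemma}\label{lem-Bq}
The algebra $B(q)$ is a Hopf algebra with basis
$$y^iz^jx^mh\qquad(0\leq i<\ell,\quad j,m\in\{0,1\},\quad h\in G).$$
The span $K$ of the $y^iz^j$ satisfies the hypotheses of Lemma~\ref{lem-double} for the quotient map $\phi:B(q)\to B(q)/(y)$.
\end{lemma}
\begin{proof}
The elements $x^2$ and $y^\ell$ are primitive, by the quantum binomial formula. With $\kappa=1-q^{-1}$ we have $az=-za$, $bz=zb$ and
\begin{equation}\label{eq:copz}
\cop z=z\otimes1+\kappa\,xb\otimes y+ab\otimes z.
\end{equation}
Put $r=zy-qyz$. In $\cop r$ the terms with second factor $z$ cancel, as do those with second factor $y^2$. The terms with second factor $y$ add up to $(1-q+q\kappa)zb\otimes y=0$. Hence $\cop r=r\otimes1+ab^2\otimes r$. Modulo $x^2$ we have $xz=-zx$, and squaring \eqref{eq:copz} gives
$$\cop z^2=z^2\otimes1+b^2\otimes z^2-q^{-1}\kappa\,xab^2\otimes r.$$
So each relation is skew-primitive modulo the preceding ones, and the relations generate a Hopf ideal.

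The listed monomials span $B(q)$. To see that they are independent, let $K_0$ be the algebra on $y,z$ with relations $y^\ell=z^2=0$ and $zy=qyz$, which has basis $y^iz^j$. Let $T$ be the Hopf algebra of dimension $4\ell$ generated by $G$ and $x$ with $x^2=0$. Let $G$ act on $K_0$ as in the commutation rules above. Let $x$ act by the skew derivation $D$ with $Dy=z$, $Dz=0$ and $D(uv)=D(u)v+(a\cdot u)D(v)$. It respects the relations of $K_0$, because
\begin{equation}\label{eq:D}
D(y^i)=(i)_q\,y^{i-1}z,\qquad D(z^2)=0,\qquad D(zy-qyz)=-(1+q)z^2.
\end{equation}
Also $D^2=0$, $aD=-Da$ and $bD=q^{-1}Db$. So $K_0$ is a $T$-module algebra, and $B(q)$ maps onto $K_0\#T$. This proves independence, and shows that $B(q)/(y)\cong T$.

By \eqref{eq:copz} and the formula for $\cop y$, the subalgebra $K$ satisfies $\cop(K)\subseteq B(q)\otimes K$. The map $\phi$ kills $y$ and $z$. Finally, $K$ is stable under conjugation by $G$, under $\ad x=D$, and under $\ad y:u\mapsto yu-bub^{-1}y$.
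\end{proof}

\begin{theorem}\label{th-quantum}
The adjoint $B(q)$-module $K^+=K\cap\ker\eps$ is not algebraic. Consequently $D(B(q))$ has a Hopf subalgebra of index $2\ell$ and infinite depth.
\end{theorem}
\begin{proof}
The module $M=K^+$ has basis $u_i=y^i$ $(1\leq i<\ell)$ and $w_i=y^iz$ $(0\leq i<\ell)$. These are eigenvectors for $G$. With $u_\ell=w_\ell=0$, the action is
\begin{align*}
\ad x(u_i)&=(i)_q\,w_{i-1},&\ad y(u_i)&=(1-q^i)u_{i+1},\\
\ad x(w_i)&=0,&\ad y(w_i)&=(1-q^{i+1})w_{i+1}.
\end{align*}
Grade $B(q)$ by $\deg x=\ell$, $\deg y=2$ and $\deg G=0$. Let $B_1$ be generated by $a,x$, and let $B_2$ be generated by $b,y$. Put $\tau=e^{\pi i/\ell}\in\C$.

A projective $B_1$-module is free over $k[x]/(x^2)$. If it is graded, its Hilbert polynomial is therefore divisible by $1+t^\ell$. For $B_2$ the corresponding factor is $1+t^2+\dots+t^{2\ell-2}$. Both factors vanish at $\tau$. On the other hand
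$$h_M(t)=(1+t^{\ell+2})(1+t^2+\dots+t^{2\ell-2})-1,$$
so $h_M(\tau)=-1$.

Over $B_1$, each $\spn\{u_i,w_{i-1}\}$ with $1\leq i<\ell$ is induced from a character of the semisimple algebra $k\bra a\ket$, hence is projective. Their sum has the complement $N_1=kw_{\ell-1}$, in degree $3\ell$. Over $B_2$, the span of the $w_i$ is induced from a character of $k\bra b\ket$, hence is projective. It has the complement $N_2=\spn\{u_i\}$, in degrees at most $2\ell-2$. By Proposition~\ref{prop-hilbert}, $M$ is not algebraic.

Since $K=k\oplus M$, the second statement follows from Lemmas \ref{lem-double} and \ref{lem-Bq} and from \eqref{eq:crit}.
\end{proof}

\begin{cor}
Over every field there is a Hopf algebra of dimension $32$ that has infinite depth in its Drinfeld double.
\end{cor}
\begin{proof}
By Lemma~\ref{lem-double} with $T=k$ and $K=B$, it suffices to find a $B$ whose adjoint module is not algebraic.

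In characteristic $2$ take $B=u(M_3)\#E$. As $E$ is commutative, $B$ is a sum of four copies of $u(M_3)$ under $\ad E$. So it has $M_3$ as a summand.

In any other characteristic take $B=B(-1)$. If $N$ is the subalgebra generated by $x$ and $y$, then $B=\bigoplus_{h\in G}Nh$ as an adjoint module. Moreover
$$N=K^+\oplus\spn\{1,\ x,\ xy+yx,\ xyx,\ yzx\}.$$
The second summand is $\mathrm{ad}$-stable. Indeed, $\ad x$ and $\ad y$ send $x$ to $0$ and $xy+yx$, they send $xy+yx$ to $2xyx$ and $0$, and $yzx$ spans all the words of length at least four. So $K^+\mid B$.
\end{proof}

\section{Depth and index}

The positive half of the main theorem rests on a result about two-dimensional comodules. For a grouplike element $g$, let $k_g$ be the corresponding one-dimensional comodule.

We use the following theorem of Webster \cite[Theorem A.2]{EL}; see also \cite[Theorem A]{Ha}. Let $\nu\in k^\times$. The Temperley--Lieb algebra on $N$ strands has generators $f_1,\dots,f_{N-1}$ and relations
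$$f_i^2=-(\nu+\nu^{-1})f_i,\qquad f_if_{i\pm1}f_i=f_i,\qquad f_if_j=f_jf_i\quad(|i-j|>1).$$
Suppose that the Gaussian binomial coefficients $\binom{N}{i}_{\nu^2}$, $0\leq i\leq N$, are all nonzero in $k$. Then this algebra contains a Jones--Wenzl projector. This is an idempotent $J$ such that $f_iJ=Jf_i=0$ for all $i$, and $1-J$ is a linear combination of nonempty words in the $f_i$.

\begin{prop}\label{prop-two}
Let $k$ be algebraically closed. Let $C$ be a finite-dimensional Hopf algebra generated by a grouplike $g$ and an element $x\notin k\bra g\ket$, with
$$\cop x=1\otimes x+x\otimes g,\qquad gxg^{-1}=\lambda x+\mu(1-g)\qquad(\lambda,\mu\in k).$$
Then the right coideal $U=\spn\{1,x\}$ is an algebraic $C$-comodule, and $k_g\otimes U\cong U\otimes k_g$.
\end{prop}
\begin{proof}
Note that $\lambda\neq0$, since $x\notin k\bra g\ket$. In the basis $v_0=1$, $v_1=x$ of $U$, the coaction is $v_0\mapsto v_0\otimes1$ and $v_1\mapsto v_0\otimes x+v_1\otimes g$. Passing to the basis $v_0,\ \lambda v_1+\mu v_0$ replaces $x$ by $gxg^{-1}$ in these formulas. Thus $k_g\otimes U\otimes k_{g^{-1}}\cong U$.

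\emph{Step 1: an injective comodule.} The subspaces $C_n=\sum_{i\leq n}x^ik\bra g\ket$ form a bialgebra filtration of $C$. In the associated graded bialgebra, the class $\xi$ of $x$ satisfies $g\xi=\lambda\xi g$ and $\cop\xi=1\otimes\xi+\xi\otimes g$. Let $d\geq2$ be least with $\xi^d=0$.

For fixed $i<d$ and $h\in\bra g\ket$, the component of $\cop(\xi^ih)$ of bidegree $(i,0)$ is $\xi^ih\otimes g^ih$. The grouplikes $g^ih$ are distinct, so the nonzero elements $\xi^ih$ are linearly independent. Hence the $x^ih$ with $i<d$ form a basis of $C$. Put $P=\spn\{1,x,\dots,x^{d-1}\}$. Then $C=\bigoplus_hPh$ is a direct sum of right coideals, so $P$ is an injective comodule.

Expanding $\cop(\xi)^d=0$ gives $\binom{d}{i}_\lambda=0$ for $0<i<d$. Put $N=d-1$. The rule $\binom{d}{i}_\lambda=\binom{N}{i-1}_\lambda+\lambda^i\binom{N}{i}_\lambda$ shows, by induction on $i$, that
\begin{equation}\label{eq:binom}
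\binom{N}{i}_\lambda\neq0\qquad(0\leq i\leq N).
\end{equation}
If $N=1$, then $U=P$. Its tensor powers are then injective, and we are done. So assume $N\geq2$.

\emph{Step 2: a Temperley--Lieb action.} Define $\iota:k_g\to U\otimes U$ and $\pi:U\otimes U\to k_g$ by $\iota(1)=v_0\otimes v_1-v_1\otimes v_0$ and
$$\pi(v_0\otimes v_0)=0,\quad\pi(v_0\otimes v_1)=\lambda,\quad\pi(v_1\otimes v_0)=-1,\quad\pi(v_1\otimes v_1)=-\mu.$$
Both are comodule maps. The only nontrivial check is for $\pi$ on $v_1\otimes v_1$, where it is the identity $\lambda xg-gx-\mu g^2=-\mu g$. We have $\pi\iota=1+\lambda$. As linear maps of $U$, the composites $(\id\otimes\pi)(\iota\otimes\id)$ and $(\pi\otimes\id)(\id\otimes\iota)$ have the matrices
$$\begin{pmatrix}-1&-\mu\\0&-\lambda\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-\lambda&\mu\\0&-1\end{pmatrix}.$$
Their product, in either order, is $\lambda\,\id$. Let $e_i$ be the endomorphism of $U^{\otimes N}$ given by $\iota\pi$ on the factors $i$ and $i+1$. Then $e_i^2=(1+\lambda)e_i$ and $e_ie_{i\pm1}e_i=\lambda e_i$. Choose $\nu$ with $\nu^2=\lambda$. The $f_i=-e_i/\nu$ satisfy the Temperley--Lieb relations. By \eqref{eq:binom}, there is a Jones--Wenzl projector $J$, and it acts on $U^{\otimes N}$ as a comodule map.

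\emph{Step 3: the tensor powers.} The kernel of $J$ is $\sum_i\mathrm{im}\,e_i$. So the image of $J$ is isomorphic to $U^{\otimes N}/\sum_i\mathrm{im}\,e_i$, which is the ordinary $N$-th symmetric power of $U$ and has dimension $d$. Multiplication in $C$ is a comodule map of $U^{\otimes N}$ onto $P$. It factors through this quotient because $1$ and $x$ commute. Hence $\mathrm{im}\,J\cong P$.

Each $e_i$ factors through $U^{\otimes(i-1)}\otimes k_g\otimes U^{\otimes(N-i-1)}\cong U^{\otimes(N-2)}\otimes k_g$. Therefore the idempotent $1-J$ factors through a direct sum of some number $m$ of copies of this comodule, and
$$U^{\otimes N}\ \Big|\ P\oplus m\bigl(U^{\otimes(N-2)}\otimes k_g\bigr).$$
Let $h\in\bra g\ket$. By induction on $n$, each indecomposable summand of $U^{\otimes n}\otimes k_h$ is either injective or a summand of some $U^{\otimes r}\otimes k_{h'}$ with $r<N$ and $h'\in\bra g\ket$. There are only finitely many such comodules.
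\end{proof}

\begin{theorem}\label{th-main}
All the Hopf algebras in the following statements are finite-dimensional.
\begin{enumerate}
\item Over any field, a Hopf subalgebra of index at most $3$ has finite depth.
\item Over any field, there is a Hopf subalgebra of index $4$ and infinite depth.
\item For each $n\geq4$ there is a field over which some Hopf subalgebra has index $n$ and infinite depth. If $n$ is even, the field may be taken to be $\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (2), use Theorem~\ref{th-witt} with $p=m=2$ in characteristic $2$, and Theorem~\ref{th-quantum} with $q=-1$ otherwise. For (3), Theorem~\ref{th-quantum} with $\ell=n/2$ covers even $n$. An odd $n\geq5$ is divisible by a prime power $p^m\geq4$, so Theorem~\ref{th-witt} and Lemma~\ref{lem-mult} apply.

For (1) we may assume that $k$ is algebraically closed. Put $A=V^*$. The map $\alpha:f\mapsto f(\overline1)$ is an $R$-linear algebra homomorphism $A\to k$. So $A=k\oplus W$ as an $R$-module, where $W=\ker\alpha$ is an ideal. By \eqref{eq:crit} we must show that $W$ is algebraic over $R$. This is clear if $\dim W\leq1$, so let $\dim W=2$.

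\emph{Step 1: the composition factors of $W$.} We claim that $W$ has a one-dimensional submodule, with character $a$ and quotient character $b$, such that $a$ and $b$ are both powers of $g=a^{-1}b$.

The algebra $A$ is a right coideal subalgebra of $H^*$. By Skryabin's theorem \cite[Theorem 6.1]{S}, such a subalgebra of a finite-dimensional Hopf algebra is Frobenius. So the left annihilator $\Lambda=\{f\in A: fW=0\}$ is one-dimensional. It is an $R$-submodule, since $(rf)w=r_{(1)}\bigl(f\,(S(r_{(2)})w)\bigr)$.

Suppose that $\Lambda\not\subseteq W$. Then $\alpha$ maps $\Lambda$ isomorphically onto $k$, so the element $e\in\Lambda$ with $\alpha(e)=1$ is $R$-invariant. As $e\neq1$, the element $1-e$ spans a trivial submodule of $W$. The claim holds with $a=1$.

Suppose that $\Lambda\subseteq W$, and let $a,b$ be the characters of $\Lambda$ and $W/\Lambda$. Multiplication induces an $R$-linear map $(W/\Lambda)\otimes W\to W$, which is nonzero because $\Lambda\neq W$. So one of $ba,b^2$ equals one of $a,b$. This means that $a=1$, or $b=1$, or $a=b^2$. The claim holds in each case.

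\emph{Step 2: the square of the antipode.} View $W$ as a right $R^*$-comodule. In a suitable basis its coaction is
$$w_0\mapsto w_0\otimes a,\qquad w_1\mapsto w_0\otimes ax+w_1\otimes b,$$
where $x\in R^*$ satisfies $\cop x=1\otimes x+x\otimes g$. Since $S^2(R^+H)=R^+H$, the map $\theta:f\mapsto f\circ S^2$ is a bijection of $A$. It preserves $W$, and $\theta(S^2(r)f)=r\theta(f)$ for $r\in R$. So the annihilator of $W$ in $R$ is stable under $S^2$. Hence so is its orthogonal space $\spn\{a,b,ax\}\subseteq R^*$, and so is $\spn\{1,g,x\}$. Now $S^2(x)=gxg^{-1}$ and $\eps(x)=0$. Thus
$$gxg^{-1}=\lambda x+\mu(1-g)$$
for some $\lambda,\mu\in k$.

\emph{Step 3.} If $x\in k\bra g\ket$, then $W$ is a comodule over $k\bra g\ket$, hence a sum of two characters, and so is algebraic. Otherwise Proposition~\ref{prop-two} applies to the Hopf subalgebra $C\subseteq R^*$ generated by $g$ and $x$. We have $W\cong k_a\otimes U$ with $a\in\bra g\ket$. Therefore $W^{\otimes n}\cong U^{\otimes n}\otimes k_{a^n}$, and $W$ is algebraic.
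\end{proof}

\section{Cocommutative Hopf algebras}

In this section $k$ is algebraically closed of characteristic $p>0$, and modules are right modules. A cocommutative Hopf algebra is a smash product $H=H^0\#kG$ \cite[5.6.4]{M}. Here $G$ is its group of grouplikes, and $H^0$ is the algebra of an infinitesimal group scheme, whose dimension is a power of $p$. In characteristic zero only group algebras occur, and the depth is always finite.

\begin{theorem}\label{th-cocomm}
There is a pair $R\subseteq H$ of cocommutative Hopf algebras over $k$ of index $n$ and infinite depth if and only if the $p$-part of $n$ is at least $4$.
\end{theorem}
\begin{proof}
If the $p$-part is at least $4$, use Theorem~\ref{th-witt} and Lemma~\ref{lem-mult}.

Suppose that it is at most $3$. Write $R=R^0\#kL$ and $H=H^0\#kG$, and put $H'=H^0\#kL$. The index of $R$ in $H'$ is a power of $p$ dividing $n$. So $U=k\otimes_RH'$ is an algebraic $H'$-module, by Theorem~\ref{th-main}(1).

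We now follow the usual Mackey argument. We have $V=U\otimes_{H'}H=\bigoplus_cU_c$, where $c$ runs over the right cosets of $L$ in $G$. If $L_c$ is the stabilizer of $c$, then $U_c$ is a module over $H^0\#kL_c$. It is conjugate to $U$, and hence algebraic. The group $G$ permutes the $H^0$-submodules $U_{c_1}\otimes\cdots\otimes U_{c_r}$ of $V^{\otimes r}$. So $V^{\otimes r}$ is a direct sum of modules induced from such products, each viewed over $H^0\#k(L_{c_1}\cap\dots\cap L_{c_r})$.

There are finitely many possibilities for the set $I=\{c_1,\dots,c_r\}$. Since the tensor product is commutative, the products with a given $I$ have the form $\bigotimes_{c\in I}U_c^{\otimes r_c}$. As the $U_c$ are algebraic, these have finitely many indecomposable summands altogether. The same is then true after induction, so $V$ is algebraic.
\end{proof}

The last theorem shows that, for cocommutative $R$, the hypothesis of finite representation type in \cite[Corollary 5.8]{K} cannot be weakened to any other condition on $R$ alone. We use a theorem of Farnsteiner and Voigt \cite[Theorem 2.7]{FV}: an infinitesimal group scheme over $k$ whose trivial module has complexity at most one has finite representation type.

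\begin{theorem}\label{th-converse}
For a cocommutative Hopf algebra $R$ over $k$, the following are equivalent:
\begin{enumerate}
\item $R$ has finite depth in every finite-dimensional Hopf algebra that contains it as a Hopf subalgebra;
\item every $R$-module is algebraic;
\item $R$ has finite representation type.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (3) $\Rightarrow$ (1) is Kadison's, and (1) $\Rightarrow$ (2) is Proposition~\ref{prop-smash}. Assume (2). We may suppose that $R=R^0\#kG$ is not semisimple. The Heller translate $\Omega^nk$ is indecomposable, and it is a summand of $(\Omega k)^{\otimes n}$. Since $\Omega k$ is algebraic, $\Omega^nk\cong k$ for some $n\geq1$. Let $\zeta\in\mathrm H^n(R,k)$ be the class of such an isomorphism. It restricts to a stable isomorphism over every Hopf subalgebra $R'$. So if $R'$ is not semisimple, then $\mathrm H^n(R',k)$ is one-dimensional and is spanned by the restriction of $\zeta$.

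We first show that one of $R^0$ and $kG$ is semisimple. Suppose not, and inflate $\zeta|_{kG}$ along the projection $R\to kG$. The result is a multiple of $\zeta$, and restriction to $kG$ shows that it equals $\zeta$. But an inflated class restricts to zero on $R^0$, a contradiction.

Next we show that both factors have finite representation type. The trivial $R^0$-module is projective or periodic, so the theorem of Farnsteiner and Voigt applies to $R^0$. Every $kG$-module is algebraic, by inflation to $R$. Let $P$ be a Sylow $p$-subgroup of $G$. Every $kP$-module is a summand of the restriction of a $kG$-module, so it is algebraic too. If $P$ were not cyclic, it would have a quotient $C_p\times C_p$. The $\Omega^nk$ of that group have unbounded dimension, so its module $\Omega k$ is not algebraic. Hence $P$ is cyclic, and $kG$ has finite representation type by Higman's theorem \cite{Hi}.

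Finally, choose $R'\in\{R^0,kG\}$ so that the other factor is semisimple. The module $V'=k\otimes_{R'}R$ is identified with that other factor. The normalized integral of this factor is invariant under conjugation by $G$. It therefore spans a trivial $R$-submodule of $V'$, which is split off by the counit. By \cite[Lemma 3.1]{K}, every $R$-module $N$ satisfies
$$N\mid N\otimes V'\cong N\otimes_{R'}R.$$
So each indecomposable $R$-module is a summand of a module induced from one of the finitely many indecomposable $R'$-modules.
\end{proof}

\begin{remark}
Two refinements are not settled here. We have not determined which odd indices occur for pairs of infinite depth in characteristic zero. We also do not know whether conditions (1) and (3) of Theorem~\ref{th-converse} remain equivalent when $R$ is not cocommutative.
\end{remark}

\end{document}
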